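# Lattices of Minimal Covolume Between $\mathrm{PSL}_2$ and $\mathrm{PGL}_2$ over Dyadic Local Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a finite extension of $\mathbb Q_2$ with residue field $\mathbb F_q$. We find the minimal covolume of a lattice in every group $G$ with $\mathrm{PSL}_2(K)\le G\le \mathrm{PGL}_2(K)$. The case $G=\mathrm{PSL}_2(K)$ is a recent theorem of Du, of which we obtain an independent proof. For $\mathrm{SL}_2(K)$ we also list all covolumes below the generic minimum $1/(2(q+1))$. The proofs count edges of the Bruhat–Tits tree inside disjoint collars around the axes of involutions. An appendix treats odd residue characteristic, so that the minimal covolume in $\mathrm{PGL}_2(K)$ is determined for every $p$-adic field.

## 1. Introduction

Siegel [Si] showed that the $(2,3,7)$-triangle group has the smallest covolume among lattices in $\mathrm{PSL}_2(\mathbb R)$. Lubotzky [Lu] took up the non-archimedean problem and solved it for $\mathrm{SL}_2$ over $\mathbb F_q((t))$ and over $\mathbb Q_p$. Lubotzky and Weigel [LW] solved it for $\mathrm{SL}_2$ over finite extensions of $\mathbb Q_p$ with $p$ odd, and Du [Du] has recently settled $p=2$. In higher rank, Allcock and Kato [AK] treated $\mathrm{PGL}_3(\mathbb Q_2)$.

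Let $K/\mathbb Q_2$ be finite, with valuation $v$, ramification index $e=v(2)$ and residue field $\mathbb F_q$. The determinant identifies $\mathrm{PGL}_2(K)/\mathrm{PSL}_2(K)$ with $K^\times/K^{\times2}$, a group of order $2^{[K:\mathbb Q_2]+2}$. So $\mathrm{PSL}_2(K)$ is the smallest member of a large family
$$G_\Delta=\{g\in \mathrm{PGL}_2(K):\det g\in\Delta\},\qquad \Delta\le K^\times/K^{\times2}.$$
We solve the problem for the whole family. The new difficulty comes from involutions. In $\mathrm{PSL}_2(K)$ they all fix subtrees of the same shape in the Bruhat–Tits tree $T$. In $\mathrm{PGL}_2(K)$ the fixed subtree can have any odd diameter below $2e$.

We measure a lattice $\Gamma<\mathrm{PGL}_2(K)$ by its *mass*
$$m(\Gamma)=\sum_{E}\frac1{|\Gamma_E|}=\frac{q+1}2\sum_x\frac1{|\Gamma_x|}.\tag{1.1}$$
The sums run over the $\Gamma$-orbits of unoriented edges and of vertices of $T$, and $\Gamma_E$ is the setwise stabilizer. The mass is the covolume for the Haar measure giving an edge stabilizer measure $1$. It is proportional to the covolume in any $G_\Delta$ containing $\Gamma$.

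Let $\xi_n$ be a primitive $n$-th root of unity and $z_n=\xi_n+\xi_n^{-1}$. Let $\delta$ be the square class defining the unramified quadratic extension of $K$, and let $(\,,)$ be the Hilbert symbol. A square class is *odd* if its valuation is odd. The *level* of a class $u$ is
$$\ell(u)=\sup_{x\in K}v(x^2-u)-v(u).$$

**Theorem A.** *Let $K/\mathbb Q_2$ be finite and $\Delta\le K^\times/K^{\times2}$. Each row below whose requirements on $K$ and $\Delta$ are met gives the value $t$, and gives the value $t/2$ if its halving condition is met as well. The minimal mass of a lattice in $G_\Delta$ is the least value given.*

| Row | $K$ | Requirement on $\Delta$ | $t$ | Halving condition |
|---|---|---|---|---|
| 1 | any | none | $1$ | $\Delta$ contains an odd class |
| 2 | any | $-u\in\Delta$ with $\ell(u)=1$ | $1/2$ | $-\varpi\in\Delta$ with $\varpi$ odd, $(u,\varpi)=1$ |
| 3 | $e=1$ | none | $1/2$ | $2\in\Delta$ |
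| 4 | $e=1$ | $-\delta\in\Delta$ | $1/4$ | $2\in\Delta$ |
| 5 | $e=1$ | $-1\in\Delta$ | $\frac{q+1}{4(q-1)}$ | $2\in\Delta$ |
| 6 | $\mathbb Q_2(\xi_3)$ | none | $1/12$ | $2\in\Delta$ |
| 7 | $\mathbb Q_2(\xi_{15})$ | none | $17/60$ | $2\in\Delta$ |
| 8 | $\mathbb Q_2(z_8)$ | none | $1/8$ | $2+z_8\in\Delta$ |
| 9 | $\mathbb Q_2(z_{12})$ | none | $1/4$ | $2\in\Delta$ |
| 10 | $\mathbb Q_2(\xi_3,z_8)$ | none | $7/24$ | $2+z_8\in\Delta$ |
| 11 | $\mathbb Q_2(z_{20})$ | none | $5/12$ | $2\in\Delta$ |
| 12 | $\mathbb Q_2(z_{16})$ | none | $5/16$ | $2+z_{16}\in\Delta$ |
| 13 | $\mathbb Q_2(z_{24})$ | none | $3/8$ | $2+z_8\in\Delta$ |
| 14 | $\mathbb Q_2(\xi_n)$, $n=4,8,12$ | $\xi_n\in\Delta$ | $1/2$ | $\Delta$ contains an odd class |
| 15 | $\mathbb Q_2(\sqrt{-2})$, $\mathbb Q_2(\sqrt{\pm6})$ | none | $3/4$ | never halved |
| 16 | $\mathbb Q_2(\sqrt6)$ | $2\in\Delta$ | $3/8$ | never halved |

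Give $\mathrm{SL}_2(\mathcal O_K)$ measure $1$. The preimage in $\mathrm{SL}_2(K)$ of a lattice $\Gamma<\mathrm{PSL}_2(K)$ then has covolume $m(\Gamma)/(2(q+1))$. So the case $\Delta=1$ of Theorem A is the main theorem of [Du]. The opposite extreme is the following.

**Corollary 1.2.** *The minimal mass of a lattice in $\mathrm{PGL}_2(K)$ is*
$$\begin{cases}
1/24,&K=\mathbb Q_2(\xi_3),\\
1/16,&K=\mathbb Q_2(z_8),\\
1/8,&K=\mathbb Q_2(z_{12}),\text{ or } e=1\text{ and }q\ne4,\\
7/48,&K=\mathbb Q_2(\xi_3,z_8),\\
5/32,&K=\mathbb Q_2(z_{16}),\\
3/16,&K=\mathbb Q_2(z_{24}),\\
5/24,&K=\mathbb Q_2(z_{20}),\\
1/4,&\text{otherwise.}\end{cases}$$

These minima cannot all be found by enlarging the minimal lattices of $\mathrm{PSL}_2(K)$. For $K=\mathbb Q_2(\xi_{15})$ the two minimal masses are $17/60$ and $1/8$, and their ratio is not an integer.

Our second theorem sharpens Du's result within $\mathrm{SL}_2(K)$.

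**Theorem B.** *The covolumes smaller than $1/(2(q+1))$ of lattices in $\mathrm{SL}_2(K)$ are exactly the numbers $t/(2(q+1))$ with $t$ as below. For all other dyadic fields there are none.*

| $K$ | $t$ |
|---|---|
| $\mathbb Q_2$ | $1/2$ |
| $\mathbb Q_2(\xi_3)$ | $1/12,\ 5/12,\ 1/2,\ 5/6,\ 11/12$ |
| $\mathbb Q_2(\xi_{15})$ | $17/60,\ 1/2,\ 17/30,\ 17/20$ |
| $e=1$, $q\ne2,4,16$ | $1/2,\ \frac{q+1}{2(q-1)}$ |
| $\mathbb Q_2(z_8)$ | $1/8,\ 3/4,\ 7/8$ |
| $\mathbb Q_2(z_{12})$ | $1/4,\ 3/4$ |
| $\mathbb Q_2(\sqrt{-2})$, $\mathbb Q_2(\sqrt{\pm6})$ | $3/4$ |
| $\mathbb Q_2(\xi_3,z_8)$ | $7/24,\ 5/8,\ 11/12$ |
| $\mathbb Q_2(z_{20})$ | $5/12$ |
| $\mathbb Q_2(z_{16})$ | $5/16$ |
| $\mathbb Q_2(z_{24})$ | $3/8$ |

We use no result of [Du], but we follow [LW, Du] in studying a lattice through the fixed subtrees of its finite subgroups. The minimizing lattices for $\Delta=1$ are those of [LW, Du]. Discrete amalgams in $\mathrm{PGL}_2$ over large $p$-adic fields were studied by Herrlich [He] and Kato [Ka], and many of our examples are $p$-adic triangle groups in the sense of [Ka]. The description of fixed subtrees by quadratic defects is due to Arenas-Carmona and Saavedra [AS]. Its derivation from axes over extension fields is in Arenas-Carmona and Bravo [AB]. Bounding covolume by collars around axes imitates the approach to Kleinian groups in [GM]; see [CLS] for a non-archimedean Jørgensen inequality.

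Section 2 fixes notation. Section 3 describes fixed sets and proves the collar lemma. Section 4 restricts the stabilizers in a lattice of small mass. Section 5 constructs the lattices, and Section 6 proves Theorems A and B. Appendix A gives the analogue of Corollary 1.2 for odd $p$.

## 2. Preliminaries

### 2.1. Notation and Finite Subgroups

We write $C_n$ for the cyclic group of order $n$ and $D_n$ for the dihedral group of order $2n$. A *four-group* is a copy of $D_2$. A finite subgroup of $\mathrm{PGL}_2(\overline K)$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$.

The vertices of the $(q+1)$-regular tree $T$ have two colors, and $g$ exchanges them exactly when $\det g$ is odd. We write $\Gamma^+$ for the color-preserving subgroup of $\Gamma$. Passing to a subgroup of index $k$ multiplies the mass by $k$.

A finite group fixing a vertex acts on its star through $\mathrm{PGL}_2(\mathbb F_q)$, with kernel a $2$-group. The $2$-subgroups of $\mathrm{PGL}_2(\mathbb F_q)$ are elementary abelian. A finite group fixing an edge pointwise has a normal Sylow $2$-subgroup, so it is cyclic, a dihedral $2$-group, or $A_4$.

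### 2.2. Square Classes and Determinants

By the theory of the quadratic defect [OM, §63A], $\ell(u)=0$ for odd $u$, $\ell(1)=\infty$ and $\ell(\delta)=2e$. Every other class has odd level less than $2e$ and defines a ramified extension. If $v(u-1)$ is odd and less than $2e$, it equals $\ell(u)$. Thus $\ell(-1)\ge e$, with equality exactly when $e$ is odd.

An element of order $n\ge3$ with eigenvalue ratio $\xi_n$ has determinant $2+z_n$. In particular an element of order $4$ has determinant $2$. Elements of odd order have trivial determinant.

For an involution $\sigma$, put $u(\sigma)=-\det\sigma$ and $\ell(\sigma)=\ell(u(\sigma))$. Then $u(\sigma)$ is the class of the square of a lift of $\sigma$, and $\sigma$ is conjugate to $z\mapsto u(\sigma)/z$. If $\sigma$ is a square or lies in a copy of $A_4$, then $u(\sigma)=-1$.

The involutions of a four-group have anticommuting lifts, so their classes satisfy $u_1u_2u_3=-1$ and $(u_1,u_2)=1$. Conversely, if $(a,b)=1$, then $M_2(K)$ contains anticommuting $I,J$ with $I^2=a$ and $J^2=b$.

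**Lemma 2.1.**

1. *If $(q,e)=(2,2)$, then $\ell(-1)$ is $\infty$ for $\mathbb Q_2(\xi_4)$, is $4$ for $\mathbb Q_2(z_{12})$, and is $3$ for the other fields $\mathbb Q_2(\sqrt{\pm2})$, $\mathbb Q_2(\sqrt{\pm6})$.*
2. *If $(q,e)=(4,2)$, then $\ell(-1)$ is $\infty$ for $\mathbb Q_2(\xi_{12})$, is $4$ for $\mathbb Q_2(z_{20})$, and is $3$ for all other fields, among them $\mathbb Q_2(\xi_3,z_8)$.*
3. *If $(q,e)=(2,4)$ and $z_8\in K$, then $\ell(-1)=\infty$ exactly for $\mathbb Q_2(\xi_8)$, and $\ell(-1)=8$ exactly for $\mathbb Q_2(z_{24})$. For $\mathbb Q_2(z_{16})$ it is $7$.*

*Proof.* For the $n$ involved, $\mathbb Q_2(\xi_n)$ has degree $\varphi(n)$, and one reads off whether $K(\xi_4)/K$ is trivial, unramified or ramified for each named field. Conversely, suppose it is unramified and quadratic. Its nontrivial automorphism inverts $\xi_{q+1}$ and $\xi_4$, and also $\xi_8$ if $z_8\in K$. So $z_{4(q+1)}$, respectively $z_{8(q+1)}$, lies in $K$, and the degree determines $K$. The case $\xi_4\in K$ also follows from the degree. Finally, $x=z_{16}/\sqrt{2-z_8}\in\mathbb Q_2(z_{16})$ has $v(x^2+1)=6$, so the odd level is $7$. ∎

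## 3. Fixed Subtrees of $2$-Subgroups

Let $X$ be the union of the Bruhat–Tits trees of all finite extensions of $K$, scaled so that the edges of $T\subset X$ have length $1$. Its points are the discs $B(a,r)=\{z:v(z-a)\ge r\}$ with $a\in\overline K$ and $r\in\mathbb R$. The points of $T$ are the discs meeting $K$. In a discrete subgroup of $\mathrm{PGL}_2(K)$, the stabilizer of a point of $X$ is finite, since it fixes the nearest point of $T$.

The *axis* $A_g\subset X$ of an element $g\neq 1$ of finite order is the line joining its two fixed points in $\mathbf P^1(\overline K)$. We call $h_g(x)=d(x,A_g)$ the *height* of $x$ for $g$.

**Lemma 3.1** (cf. [Ka, §2], [AB, §5]).

1. *An element $g$ of order $2^k$ fixes exactly the points with $h_g\le e/2^{k-1}$. Any other nontrivial element of finite order fixes only its axis.*
2. *Let $\sigma\in\mathrm{PGL}_2(K)$ be an involution of level $\ell$. If $\ell=\infty$, then $A_\sigma\subset T$. Otherwise there is a point $o_\sigma\in T$ with*
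$$h_\sigma(x)=d(x,o_\sigma)+e-\ell/2\qquad(x\in T).$$
*It is a vertex if $\ell=2e$, and the midpoint of an edge if $\ell<2e$.*

*Proof.* The map $z\mapsto\xi z$ fixes $B(a,r)$ exactly when $r-v(a)\le v(\xi-1)$, which gives (1).

For (2), take $\sigma(z)=u/z$ with $u$ a nonsquare. For $x\in K$ we have $v(x\pm\sqrt u)=v(x^2-u)/2$. So the path from $\sqrt u$ to $\infty$ leaves $A_\sigma$ at $B(\sqrt u,e+v(u)/2)$ and enters $T$ at $o_\sigma=B(\sqrt u,(\ell+v(u))/2)$. ∎

**Lemma 3.2.** *Let $V<\mathrm{PGL}_2(K)$ be a four-group.*

1. *The fixed set of $V$ in $X$ is the ball of radius $e/2$ about a point $c_V$, its* center. *The three axes lie at distance $e/2$ from $c_V$ in three distinct directions, which we call* axial.
2. *The normalizer of $V$ in $\mathrm{PGL}_2(\overline K)$ is $S_4$. Its subgroup $D_4$ with central involution $\sigma$ fixes the points of the ball with $h_\sigma\le e/2$. Apart from $c_V$, these lie in the axial direction of $\sigma$. Its subgroup $A_4$ fixes a diameter of the ball, whose two directions are non-axial.*
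3. *If $c_V\in T$, all three involutions have level at least $e$, and the axial direction of $\sigma$ lies in $T$ exactly when $\ell(\sigma)>e$. If $c_V\notin T$, at least two involutions have level $e-2d(c_V,T)<e$.*

*Proof.* Over $\overline K$ we may take $V=\{z\mapsto\pm z^{\pm1}\}$. Its axes are $(0,\infty)$, $(1,-1)$ and $(\xi_4,-\xi_4)$, and $c_V=B(1,e/2)$. An element of order $3$ in the normalizer fixes $c_V$ and permutes the axial directions cyclically. If $c_V\notin T$, the direction toward $T$ differs from at least two axial directions. Everything now follows from Lemma 3.1. ∎

We call $V$ *full* if $c_V\in T$. For $V<\mathrm{PSL}_2(K)$, the ball in (1) cuts out in $T$ the quaternion fixed ball of [Du].

**Lemma 3.3** (Collars). *Let $\Gamma<\mathrm{PGL}_2(K)$ be discrete.*

1. *The axes of distinct involutions of $\Gamma$ are at distance at least $e$.*
2. *Let $V\ne V'$ be four-groups in $\Gamma$ containing an involution $\sigma$. The paths from $c_V$ and $c_{V'}$ to $A_\sigma$ merge at a positive height exactly when $\langle V,V'\rangle\cong D_{2^k}$ for some $k\ge2$. That height is then $e/2^k$. In particular $c_V\ne c_{V'}$.*

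*Proof.* (1) If the distance were less than $e$, the involutions would have a common fixed point and generate a finite dihedral group. We may then write them as $1/z$ and $\eta^2/z$, with $\eta\ne\pm1$ a root of unity. The distance between the axes is $2e-2v(\eta-1)\ge e$, a contradiction.

(2) Write $\sigma=-z$, $V=\langle\sigma,1/z\rangle$ and $V'=\langle\sigma,\eta^2/z\rangle$, so that $\eta^4\ne1$. Then $c_V=B(1,e/2)$ and $c_{V'}=\eta c_V$. The paths merge at a positive height exactly when $v(\eta-1)>0$. In that case the element $z\mapsto\eta^2z$ of $\Gamma$ has a fixed point in $X$, so $\eta$ is a root of unity. Its order is $2^{k+1}\ge8$, and the height is $v(\eta-1)=e/2^k$. The converse is the same computation. ∎

For an involution $\sigma$ we use three terms:

- an *outer edge* is an edge of $T$ fixed pointwise by $\sigma$ and having an endpoint of height $e$;
- a *low edge* is an edge of $T$ on which $h_\sigma\le e/2$;
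- a *seat* is a point of $T$ of height $e/2$.

By Lemma 3.3(1), an edge is low for at most one involution of $\Gamma$. Hence:

**(3.4)** *An element of $\Gamma$ that carries a low edge of $\sigma$ to a low edge of $\sigma$ centralizes $\sigma$.*

The elements of finite order in $\mathrm{PGL}_2(K)$ fixing $A_\sigma$ pointwise form a finite cyclic group, the *rotations* about $A_\sigma$. The eigenvalue ratio identifies it with the roots of unity in $K$ if $u(\sigma)=1$, and with the roots of unity of norm $1$ in $K(\sqrt{u(\sigma)})$ otherwise. Its odd part has order $q-1$, $q+1$ or $1$, according as $\ell(\sigma)$ is $\infty$, $2e$ or smaller. Its order is divisible by $4$ only if $u(\sigma)=-1$.

For the fields of rows 8–13 and $u(\sigma)=-1$, Lemmas 2.1 and 3.1 give the following data. Here $s$ is the number of seats, $N$ the number of low edges, $n_0$ the number of rotations, and $\theta$ the determinant of a generating rotation. The class $\theta$ is nontrivial in each case.

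**Table 3.5.**

| $K$ | $(q,e)$ | $\ell(-1)$ | $s$ | $N$ | $n_0$ | $\theta$ |
|---|---|---|---|---|---|---|
| $\mathbb Q_2(z_8)$ | $(2,2)$ | 3 | 2 | 1 | 8 | $2+z_8$ |
| $\mathbb Q_2(z_{12})$ | $(2,2)$ | 4 | 3 | 3 | 12 | $2$ |
| $\mathbb Q_2(\xi_3,z_8)$ | $(4,2)$ | 3 | 2 | 1 | 8 | $2+z_8$ |
| $\mathbb Q_2(z_{20})$ | $(4,2)$ | 4 | 5 | 5 | 20 | $2$ |
| $\mathbb Q_2(z_{16})$ | $(2,4)$ | 7 | 4 | 5 | 16 | $2+z_{16}$ |
| $\mathbb Q_2(z_{24})$ | $(2,4)$ | 8 | 6 | 9 | 24 | $2+z_8$ |

## 4. Vertex Stabilizers in Lattices of Small Mass

Throughout this section, $\Lambda$ is a color-preserving lattice with $m(\Lambda)<1$. No edge has trivial stabilizer. The edges with stabilizer of order $2$, which we call *thin*, form at most one orbit.

The nontrivial elements of a cyclic subgroup of $\mathrm{PGL}_2(\mathbb F_q)$ all have the same fixed points, at most two in number. So no $\Lambda_x$ is both cyclic and faithful on its star. In particular every vertex stabilizer contains an involution.

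### 4.1. Four-Groups and Polyhedral Subgroups

**Lemma 4.1.** *Let $V\le\Lambda$ be a four-group, and let $y\in T$ lie at distance $e/2$ from $c_V$ in a non-axial direction. Then $y$ is a vertex, and one of the following holds:*

- *$q=4$ and $\Lambda_y\cong A_4$, with two orbits on the star, having stabilizers $A_4$ and $C_3$;*
- *$q=4$ and $\Lambda_y\cong A_5$, with one orbit, having stabilizer $A_4$;*
- *$q=16$ and $\Lambda_y\cong A_5$, with two orbits, having stabilizers $A_4$ and $C_5$.*

*Proof.* The point $y$ has height $e$ for each involution of $V$, so each of them fixes only the direction from $y$ toward $c_V$. As colors are preserved, $y$ is a vertex.

By Lemma 3.2(2), no $D_4>V$ fixes $y$. So $V$ is a Sylow subgroup of $\Lambda_y$, which is therefore $A_4$, $A_5$, or $D_{2n}$ with $n$ odd. If $n>1$, then $y$ lies on the axis of an involution of $V$, which is false. If $n=1$, some edge at $y$ has trivial stabilizer.

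For $A_4$, the directions at $y$ in $X$ with nontrivial stabilizer form orbits of sizes $1$ and $4$. For $A_5$ they form orbits of sizes $5$ and $12$. The star of $y$ is a union of these orbits, and it has $q+1$ elements. ∎

**Proposition 4.2.** *Let $V\le\Lambda$ be a four-group with center $c$.*

1. *If $V$ is not full, the direction from $c$ toward $T$ is axial.*
2. *If $V$ is full and $e\ge2$, then $e$ is even, $c$ is a vertex, and the involutions of $V$ have level greater than $e$. Moreover $q=2$, or else $(q,e)=(4,2)$ and $V<A_4\le\Lambda$.*

*Proof.* (1) Otherwise Lemma 4.1 applies to a point of $T$ at distance $e/2$ from $c$, and gives $V<A_4\le\Lambda$. All three levels then equal $\ell(-1)\ge e$, so $V$ is full.

(2) The boundary points of the fixed subtree of $V$ are vertices. So $c$ is a vertex if $e$ is even and a midpoint if $e$ is odd. Every point $y$ as in Lemma 4.1 is fixed by the unique $A_4>V$, whose fixed set is a diameter. Hence $T$ has at most two non-axial directions at $c$. It has none if $e\ge3$, since each direction would then contain several such $y$.

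If $e$ is even, no level equals $e$, so all three axial directions lie in $T$. The claims follow.

If $e\ge3$ is odd, both directions of $T$ at $c$ are axial. Some level then exceeds $e=\ell(-1)$, so $V$ lies in no $A_4\le\Lambda$. Since the class $2$ is odd, $\Lambda$ has no element of order $4$. So $N_\Lambda(V)=V$. The edges fixed by $V$, at least five in number, therefore have stabilizer $V$ and are pairwise inequivalent. This gives $m(\Lambda)\ge5/4$, a contradiction. ∎

### 4.2. Restrictions from Outer Edges

**Lemma 4.3.** *Let $E$ be an outer edge of an involution $\sigma\in\Lambda$, with endpoint $y$ of height $e$. Either $E$ is thin, or it is fixed by a four-group $V\le\Lambda$ containing $\sigma$. A four-group $V\le\Lambda$ containing $\sigma$ fixes $E$ exactly when $c_V$ is the midpoint of the path from $y$ to $A_\sigma$.*

*Proof.* If $\Lambda_E$ is cyclic, it has order $2$ by Lemma 3.1(1). In a dihedral $2$-group and in $A_4$, every involution lies in a four-group. The last claim holds because $h_\sigma(c_V)=e/2$ and $V$ fixes the ball of radius $e/2$. ∎

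We call $\sigma$ *saturated* if none of its outer edges is thin. If $\sigma$ is saturated and $\ell(\sigma)>e$, every seat of $\sigma$ is the center of a four-group in $\Lambda$ containing $\sigma$.

**Proposition 4.4.** *Let $e\ge2$, and let $\sigma\in\Lambda$ be an unsaturated involution with $\ell(\sigma)>1$. Then one of the following holds:*

*(a) $\det\Lambda$ contains a class $-u$ with $\ell(u)=1$;*

*(b) $(q,e)=(2,2)$, $K\ne\mathbb Q_2(\xi_4)$ and $m(\Lambda)\ge3/4$.*

*Proof.* Heights refer to $\sigma$. Note that (a) holds if $\Lambda$ contains an involution of level $1$.

Suppose $\ell(\sigma)\le e$. The midpoint in Lemma 4.3 is then the same for all outer edges, so all of them are thin. An element of $\Lambda$ carrying one to another centralizes $\sigma$ and preserves heights. But vertices of height $e$ on opposite sides of $o_\sigma$ have different colors, so there are two orbits of thin edges. Hence $\ell(\sigma)>e$.

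Let $x$ be the endpoint of height $e-1$ of a thin outer edge. By Lemma 4.3, all $q$ outer edges at $x$ are thin. They are equivalent, so the centralizer $Z$ of $\sigma$ in $\Lambda_x$ permutes them transitively, and $|Z|=2q$. The group $Z/\langle\sigma\rangle$ embeds in $\mathrm{PGL}_2(\mathbb F_q)$ and is thus elementary abelian. So $q=2$ and $|Z|=4$, or $q=4$ and $Z\cong D_4$. An element of order $4$ in $Z$ is a rotation about $A_\sigma$, and its presence forces $e-1\le e/2$, that is, $e=2$.

**Case (1): $q=4$, $e=2$.** The two four-groups in $Z$ have distinct centers. Both centers have height $1$, differ from $x$, and lie within distance $1$ of $x$. At most one vertex of $T$ has these properties. So one of the groups is not full, and it contains an involution of level $1$.

**Case (2): $q=e=2$.** Since $|\Lambda_x|\le6$, we have $\Lambda_x=Z$. The third edge at $x$ has stabilizer $Z$, so $m(\Lambda)\ge3/4$.

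It remains to treat $K=\mathbb Q_2(\xi_4)$. Here $\ell(-2)=\ell(\xi_4)=1$. If (a) fails, then $\Lambda$ has no element of order $4$ and $Z$ is a full four-group. Its center is a neighbor of $x$ of height $1$, so $\ell(\sigma)=3$ and $u(\sigma)\neq-1$. Therefore $N_\Lambda(Z)=Z$, and the three edges at the center contribute $3/4$. With the thin edge this gives $m(\Lambda)\ge5/4$, a contradiction.

**Case (3): $q=2$, $e\ge3$.** Now $Z=V$ is a four-group, and its center $c$ has $d(x,c)=e/2$. The paths from $x$ and $c$ to $A_\sigma$ therefore merge at a point $b$ of height $(e-1)/2$, with $d(b,c)=1/2$. Since $\ell(\sigma)>e$, we have $b\in T$.

If $e$ is odd, $V$ is not full by Proposition 4.2. By Lemma 3.2(3) it has an involution whose level lies in $[e-1,e)$. This is impossible, because $e-1$ is even. So $e\ge4$ is even, and $b$ is the midpoint of a low edge $F$. Let $a$ be the endpoint of $F$ nearer to $x$.

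Consider the $2^{e/2}-2$ edges beyond $a$ on which the height is at most $e-1$. They are fixed by $V$ and lie in the axial direction of $\sigma$. By Lemma 3.2(2) their stabilizers equal $V$. An element of $\Lambda$ carrying one to another lies in the centralizer $D$ of $\sigma$ in $N_\Lambda(V)$, and $|D|\le8$. These edges contribute at least $(2^{e/2}-2)/|D|$, which must be less than $1/2$. So $e=4$ and $D\cong D_4$.

By (3.4) and Lemma 3.1(1), a low edge reaching height $2$ has stabilizer of order at most $8$. So $\Lambda_F=D$. We have found three edge orbits, of masses $1/2$, $1/4$ and $1/8$. Every other orbit has stabilizers of order greater than $8$.

If $\ell(\sigma)=5$, then $b=o_\sigma$ has height $3/2$. Let $V'$ be the other four-group in $D$. The paths from $c$ and $c_{V'}$ to $A_\sigma$ merge at height $1$, so $d(c_{V'},T)=3/2$. Thus $V'$ contains an involution of level $1$.

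If $\ell(\sigma)=7$, take a low edge reaching height $2$ on the other side of $o_\sigma$ from $F$. Its stabilizer contains $C_4$ and has order at most $8$. By (3.4) and the coloring it is not equivalent to $F$. This is a contradiction.

If $\ell(\sigma)\ge8$, let $F'$ be the edge joining $F$ to $A_\sigma$. It is fixed by $D$ and is not equivalent to $F$, by (3.4). So $\Lambda_{F'}$ contains a group $D_8=\langle V,V''\rangle$ with $V''$ a four-group. The path from $c_{V''}$ to $A_\sigma$ merges with that from $c$ at the midpoint of $F'$. So $d(c_{V''},T)=3/2$, and $V''$ contains an involution of level $1$. ∎

**Proposition 4.5.** *Let $e\ge2$ and let every involution of $\Lambda$ be saturated. Then $\Lambda$ contains a full four-group, and $(q,e)$ is $(2,2)$, $(4,2)$ or $(2,4)$. Let $\sigma$ be an involution in a full four-group of $\Lambda$.*

1. *If $e=2$ and $\ell(\sigma)=3$, then $\sigma$ is central in a group $D_4\le\Lambda$ generated by two full four-groups. In particular $u(\sigma)=-1$.*
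2. *If $e=4$, then $u(\sigma)=-1$ and $K$ is $\mathbb Q_2(z_{16})$, $\mathbb Q_2(z_{24})$ or $\mathbb Q_2(\xi_8)$.*

*Proof.* Take $\tau\in\Lambda$ of maximal level, and a four-group $V\ni\tau$ fixing one of its outer edges. Suppose $c_V\notin T$. The direction from $c_V$ toward $T$ points away from $A_\tau$. By Proposition 4.2(1) it points toward another axis, which is then closer to $T$ than $A_\tau$ is. This contradicts maximality. So $V$ is full, and Proposition 4.2(2) applies.

Now let $\sigma$ be as in the statement. If $\ell(\sigma)=e+1$, its two seats have paths to $A_\sigma$ merging at height $(e-1)/2$. By Lemma 3.3(2) this forces $e=2$ and gives (1).

If $e\ge4$, it follows that $\ell(\sigma)>e+1$, and two seats have paths merging at height $e/2-1$. Lemma 3.3(2) forces $e=4$, and the two full four-groups generate $D_4$. So every involution in a full four-group is a square and has trivial determinant. Hence this $D_4$ has trivial determinant, and $z_8\in K$.

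If $\ell(-1)=7$, two seats have paths merging at height $1/2$. Their four-groups generate a $D_8$ with trivial determinant, so $z_{16}\in K$. The cases $\ell(-1)\ge8$ are covered by Lemma 2.1(3). ∎

## 5. Construction of Lattices

Let $T'$ be the barycentric subdivision of $T$.

**Lemma 5.1.** *Let $Y$ be a finite subtree of $T'$. For each vertex $y$ of $Y$, let $H_y<\mathrm{PGL}_2(K)$ be a finite group fixing $y$. Suppose that*

- *each edge $[y,y']$ of $Y$ has the same stabilizer in $H_y$ as in $H_{y'}$, and*
- *the edges of $Y$ at $y$ represent each $H_y$-orbit of edges of $T'$ at $y$ exactly once.*

*Then the $H_y$ generate a lattice with fundamental domain $Y$ and stabilizers $H_y$.*

*Proof.* The Bass–Serre tree of this tree of groups [Se, I.4] maps equivariantly to $T'$. The map is bijective on every star, so it is an isomorphism. Hence the amalgam embeds in $\mathrm{PGL}_2(K)$, with the stated stabilizers and quotient. ∎

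We write such lattices as amalgams. A group in square brackets sits at the midpoint of an edge and inverts that edge. All other midpoints carry their edge group.

Two operations will recur. Suppose an edge at $y$ has cyclic stabilizer $C$ in $H_y$, and lies on the axis of $C$ if $C\neq1$. Choose coordinates in which the edge is $[B(0,0),B(0,1)]$ and $C$ is diagonal.

- For a uniformizer $\pi$, the map $z\mapsto\pi/z$ inverts the edge and normalizes $C$. Its determinant can be any odd class. To *close* the edge with that class is to put $\langle C,\pi/z\rangle$ at its midpoint. This contributes $1/(2|C|)$ to the mass.
- Given two configurations with such edges and with $C\cong C_3$, we can conjugate one so that the groups agree and the edges agree with opposite orientations. This *joins* them and does not change determinants.

**Lemma 5.2.** *An involution $\sigma$ that fixes a vertex $x$ and acts nontrivially on its star lies in a group $D_{q+1}$ fixing $x$. This group is transitive on the star, with stabilizer $C_2$. If $q\ge4$, then $\sigma$ also lies in a group $D_{q-1}$ fixing $x$, with two orbits, having stabilizers $C_2$ and $C_{q-1}$.*

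*Proof.* Lift $\sigma$ to $\mathrm{GL}_2(\mathcal O_K)$, with square $u$. The lift is nonscalar modulo the maximal ideal, so it is conjugate in $\mathrm{GL}_2(\mathcal O_K)$ to the companion matrix of $z^2-u$. That matrix inverts the diagonal group $C_{q-1}$.

Next identify $\mathcal O_K^2$ with the integers of $K(\sqrt\delta)$, and choose a unit $a$ of norm $u$. The map $w\mapsto a\bar w$ is conjugate to the same companion matrix. It inverts multiplication by $\xi_{q+1}$, which is transitive on the star. ∎

**Example 5.3** (rows 1–3). Put $C_{q+1}$ at a vertex and close one edge with any odd class. The lattice $C_{q+1}*[C_2]$ has mass $1/2$.

Let $\ell(u)=1$, and let $\varpi$ be odd with $(u,\varpi)=1$. Such a $\varpi$ exists because $K(\sqrt u)/K$ is ramified. Choose commuting involutions $\sigma,\tau$ with $u(\sigma)=u$ and $u(\tau)=\varpi$. Then $\sigma$ fixes a single edge, which $\tau$ inverts. Lemma 5.2 gives $D_{q+1}*_{C_2}[D_2]$, of mass $1/4$ and determinant group $\langle-u,-\varpi\rangle$.

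If $e=1$, take instead $\tau$ of order $4$ and $\sigma=\tau^2$. This gives $D_{q+1}*_{C_2}[C_4]$, of mass $1/4$ and determinant group $\langle2\rangle$.

**Example 5.4** (rows 4, 5). Let $e=1$ and $u\in\{\delta,1\}$. Choose anticommuting $I,J$ with $I^2=-1$ and $J^2=u$. The four-group $V=\langle I,J\rangle$ fixes a single edge, which $\langle V,1+I\rangle\cong D_4$ inverts. One endpoint lies on $A_J$. Put there the group generated by $V$ and all rotations about $A_J$. If $u=1$, close an edge of $A_J$ with the class $2$. We obtain
$$D_{2(q+1)}*_V[D_4]\qquad\text{and}\qquad[D_{2(q-1)}]*_{C_{2(q-1)}}D_{2(q-1)}*_V[D_4].$$
The masses are $1/8$ and $\frac{q+1}{8(q-1)}$, and the determinant group is $\langle-u,2\rangle$.

In Examples 5.5–5.7 the degree of $K$ is even, so $(-1,-1)=1$. Fix anticommuting $I,J$ with $I^2=J^2=-1$. Put $V=\langle I,J\rangle$, $c=c_V\in T$ and $S=\langle1+I,1+J\rangle\cong S_4$. Then $\det S=\langle2\rangle$.

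If $q\in\{4,16\}$, then $\sqrt5\in K$, and the icosian quaternions give a group $A_5<\mathrm{PSL}_2(K)$ containing $A_4<S$. It fixes a vertex $y$, and acts faithfully on its star because it is simple. So $y$ lies at distance $e/2$ from $c$ in a non-axial direction. Five edges at $y$ have stabilizer $A_4$. For $q=16$ the other twelve lie on the axes of the subgroups $C_5$.

**Example 5.5** (rows 6, 7). For $K=\mathbb Q_2(\xi_3)$, the groups at $y$ and $c$ give $A_5*_{A_4}[S_4]$, of mass $1/24$. For $K=\mathbb Q_2(\xi_{15})$, also close a $C_5$-edge with the class $2$. The mass is then $1/24+1/10=17/120$. Both determinant groups are $\langle2\rangle$.

**Example 5.6** (rows 8–14). Let $D$ be the dihedral group generated by $J$ and all rotations about $A_I$. Follow the path from $c$ toward $A_I$ until it reaches $A_I$ or leaves $T$. Put $S$ at $c$, and at each later point put its stabilizer in $D$. That stabilizer is generated by $V$ and the rotations that Lemma 3.1(1) allows at its height.

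If $q=4$, add the edge $[c,y]$ and the group $A_5$. If $\xi_4\in K$, close an edge of $A_I$ with any odd class. The results are below. At each vertex the indices of the edge groups add up to $q+1$, so Lemma 5.1 applies.

| $K$ | Lattice | Mass |
|---|---|---|
| $\mathbb Q_2(z_8)$ | $S_4*_{D_4}[D_8]$ | $1/16$ |
| $\mathbb Q_2(z_{12})$ | $S_4*_{D_4}D_{12}$ | $1/8$ |
| $\mathbb Q_2(\xi_3,z_8)$ | $A_5*_{A_4}S_4*_{D_4}[D_8]$ | $7/48$ |
| $\mathbb Q_2(z_{20})$ | $A_5*_{A_4}S_4*_{D_4}D_{20}$ | $5/24$ |
| $\mathbb Q_2(z_{16})$ | $S_4*_{D_4}D_8*_{D_8}[D_{16}]$ | $5/32$ |
| $\mathbb Q_2(z_{24})$ | $S_4*_{D_4}D_8*_{D_8}D_{24}$ | $3/16$ |
| $\mathbb Q_2(\xi_4)$ | $S_4*_{D_4}D_4*_{C_4}[D_4]$ | $1/4$ |
| $\mathbb Q_2(\xi_8)$ | $S_4*_{D_4}D_8*_{D_8}D_8*_{C_8}[D_8]$ | $1/4$ |
| $\mathbb Q_2(\xi_{12})$ | $A_5*_{A_4}S_4*_{D_4}D_{12}*_{C_{12}}[D_{12}]$ | $1/4$ |

In the first six cases the determinant group is $\langle\theta\rangle$. In the last three it is generated by $\xi_n$ and the chosen odd class.

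**Example 5.7** (rows 15, 16). Let $(q,e)=(2,2)$ and $\ell(-1)=3$. The second seat $c'$ of $I$ is adjacent to $c$. The group $V$ fixes $c'$ and exchanges the two outer edges of $I$ there. Put $A_4$ at $c$ and $V$ at $c'$, and apply Lemma 5.2 at the next vertex. This gives Du's lattice $A_4*_VV*_{C_2}D_3<\mathrm{PSL}_2(K)$, of mass $3/4$.

The four-group $V'=\langle I,(1+I)J\rangle$ has classes $-1,-2,-2$. For $K=\mathbb Q_2(\sqrt6)$ the class $-2$ is $\delta$. So $V'$ is full with center $c'$, and the two neighbors of $c'$ other than $c$ lie on axes of $V'$. Put $S$ at $c$ and $\langle V,V'\rangle$ at $c'$. At one of these neighbors put the group generated by $V'$ and a rotation of order $3$. This gives $S_4*_{D_4}D_4*_{V'}D_6$, of mass $3/8$ and determinant group $\langle2\rangle$.

**Example 5.8** (the further values in Theorem B). The first value in each line of Theorem B comes from intersecting a lattice above with $\mathrm{PSL}_2(K)$. So does the value $1/2$ for $e=1$, and Example 5.7 gives $3/4$ for $\mathbb Q_2(z_8)$. The remaining values arise as follows.

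- *$e=1$, $q\ge4$.* In $D_{q+1}*_{C_2}[C_4]$, replace $D_{q+1}$ by $D_{q-1}$ and close the $C_{q-1}$-edge with the class $2$. Then $\Gamma^+<\mathrm{PSL}_2(K)$ has mass $\frac12+\frac1{q-1}$.
- *$\mathbb Q_2(\xi_{15})$.* The quotient graph of the lattice of mass $17/60$ is a cycle, so that lattice has subgroups of index $2$ and $3$.
- *$\mathbb Q_2(\xi_3)$ and $\mathbb Q_2(\xi_3,z_8)$.* In Examples 5.5 and 5.6, replace $A_5$ by $A_4$ and close the $C_3$-edge with the class $2$, respectively $2+z_8$. Then $\Gamma^+$ has mass $5/12$, respectively $5/8$.
- *The same two fields.* For the first, join $A_5*_{A_4}A_4$ to $D_3*_{C_2}D_5$. For the second, join two copies of $A_5*_{A_4}S_4*_{D_4}S_4*_{A_4}A_4$. Both masses are $11/12$.
- *$\mathbb Q_2(z_{12})$.* The three neighbors of $c$ lie on the three axes of $V$. Put $V$ at $c$ and $D_6$ at each neighbor. The mass is $3/4$.
- *$\mathbb Q_2(z_8)$.* The group $V'$ of Example 5.7 is full, and its involutions have level $3$. Combining the two constructions there gives $S_4*_{D_4}D_4*_{V'}V'*_{C_2}D_3$, of mass $7/8$.

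## 6. Proof of the Covolume Results

**Proposition 6.1.** *Let $e\ge2$. Let $\Gamma$ be a lattice such that $\Lambda=\Gamma^+$ has mass less than $1$ and all involutions of $\Lambda$ are saturated. Then one of the following holds:*

*(a) $K=\mathbb Q_2(\xi_n)$ with $n\in\{4,8,12\}$, $\xi_n\in\det\Lambda$ and $m(\Lambda)\ge1/2$;*

*(b) $K=\mathbb Q_2(\sqrt6)$, $2\in\det\Lambda$ and $m(\Gamma)\ge3/8$;*

*(c) $K$ is the field of one of rows 8–13. With $t$ taken from that row, $m(\Gamma)\ge t/2$, and $m(\Gamma)\ge t$ unless $\theta\in\det\Gamma$.*

*Proof.* By Proposition 4.5, $\Lambda$ has a full four-group. Let $\sigma$ be an involution in one. We use three contributions to the mass.

(i) Suppose $\ell(\sigma)<\infty$, and let $\Gamma$ contain $n$ rotations about $A_\sigma$. The centralizer of $\sigma$ in $\Gamma$ fixes $o_\sigma$ and is $D_n$. By (3.4), the $N$ low edges of $\sigma$ contribute $N/(2n)$ to $m(\Gamma)$. Nonconjugate involutions contribute disjoint orbits. In the situation of Table 3.5, $n$ divides $n_0$, and it divides $n_0/2$ unless $\theta\in\det\Gamma$.

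(ii) Suppose $\ell(\sigma)=\infty$, and let $\Lambda$ contain $n$ rotations about $A_\sigma$. Then $\xi_n\in K$, and its class lies in $\det\Lambda$. By (3.4), an edge of $A_\sigma$ contributes $1/n$ to $m(\Lambda)$. Each vertex of $A_\sigma$ is the projection of $q^{e/2}-1$ low edges off the axis, and its stabilizer in the centralizer has order at most $2n$. Since the axis has vertices of both colors, the low edges contribute at least $q^{e/2}/n$ to $m(\Lambda)$.

(iii) Suppose $q=4$. The two non-axial edges at the center of a full four-group $V$ have stabilizer $A_4$ and are not low for any involution. So each $\Gamma$-class of such $V$ contributes a further $2/|N_\Gamma(V)|$. This is at least $1/12$, and equals $1/6$ if $2\notin\det\Gamma$. The same holds with $\Lambda$ in place of $\Gamma$.

**Case (1): $(q,e)=(2,4)$.** Apply Proposition 4.5(2). For $\mathbb Q_2(z_{16})$ and $\mathbb Q_2(z_{24})$, (i) gives (c). For $\mathbb Q_2(\xi_8)$, (ii) gives $1>m(\Lambda)\ge4/n$. So $n=8$, and (a) holds.

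**Case (2): $(q,e)=(4,2)$.** Every full four-group of $\Lambda$ lies in a group $A_4\le\Lambda$, so its involutions have $u=-1$.

If $\ell(-1)=3$, the group $D_4=\langle V,V'\rangle$ of Proposition 4.5(1) has trivial determinant. So $K=\mathbb Q_2(\xi_3,z_8)$, and $m(\Gamma)\ge1/16+1/12=7/48$. Suppose $\theta\notin\det\Gamma$, so that $n=4$. An element of $\Gamma$ conjugating $V$ to $V'$ could be adjusted by $A_4$ to centralize $\sigma$. But $V$ is normal in the centralizer $D_4$. So there are two classes, and $m(\Gamma)\ge1/8+2/12=7/24$.

If $\ell(-1)=4$, then $K=\mathbb Q_2(z_{20})$ and $m(\Gamma)\ge5/40+1/12=5/24$. If $2\notin\det\Gamma$, both terms double.

If $\ell(-1)=\infty$, then $K=\mathbb Q_2(\xi_{12})$ and $n\mid12$. There are seats of both colors, hence at least two $\Lambda$-classes of full four-groups. If $2\notin\det\Lambda$, then $n\le6$ and $m(\Lambda)\ge4/6+2/6=1$, a contradiction. So $\det\Lambda$ contains the class $2=\xi_{12}$, and $m(\Lambda)\ge4/12+2/12=1/2$.

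**Case (3): $(q,e)=(2,2)$.** If some full four-group of $\Lambda$ has an involution of level $\infty$, then (ii) gives $1>m(\Lambda)\ge2/n$. So $n=4$, and (a) holds.

Otherwise, by Proposition 4.5(1), each involution in such a group has either level $3$ and $u=-1$, or level $4$ and $u=\delta$. The relation $u_1u_2u_3=-1$ excludes $\mathbb Q_2(\xi_4)$. For $\mathbb Q_2(z_{12})$ we have $\delta=-1$, and (i) gives (c).

If $\ell(-1)=3$, the classes in a full four-group are $(-1,-1,-1)$ or $(-1,\delta,\delta)$. So we may take $\ell(\sigma)=3$. The group $D_4$ of Proposition 4.5(1) has determinants in $\{1,-\delta\}=\{1,3\}$, so the class $2$ equals $1$ or $3$. In the first case $K=\mathbb Q_2(z_8)$, and (i) gives (c).

In the second case $K=\mathbb Q_2(\sqrt6)$, and some involution $\tau$ of this $D_4$ has $u(\tau)=\delta$. There are at most $4$ rotations about $A_\sigma$ and at most $6$ about $A_\tau$. By (i), $m(\Gamma)\ge1/8+3/12=3/8$, which is (b). ∎

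**Proof of Theorem A.** For each of rows 1–14, Section 5 provides a lattice $\Gamma$ of mass $t/2$ whose determinant group is generated by the classes named in that row. If only the requirement on $\Delta$ is met, then $\Gamma\cap G_\Delta$ has index $2$ and mass $t$. Example 5.7 covers rows 15 and 16. So all the values given are attained.

Suppose $\Gamma<G_\Delta$ has mass smaller than every value given, and put $\Lambda=\Gamma^+$. By row 1, $m(\Lambda)<1$.

*Step 1: every involution $\sigma\in\Lambda$ of level $1$ is saturated.* Otherwise the single edge $E$ fixed by $\sigma$ is thin. If $\Gamma=\Lambda$, then $m(\Gamma)\ge1/2$, contrary to row 2.

If $\Gamma\neq\Lambda$, then $\Gamma$ inverts $E$, because the thin edges form one $\Lambda$-orbit. So $|\Gamma_E|=4$ and $m(\Gamma)\ge1/4$. If $\Gamma_E=\langle\sigma,\tau\rangle$ is a four-group, then $u(\tau)$ is odd and $(u(\sigma),u(\tau))=1$, contrary to row 2. If $\Gamma_E$ is cyclic, then $2\in\Delta$ and $e\le\ell(-1)=1$, contrary to row 3.

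*Step 2: every involution $\sigma\in\Lambda$ is saturated.* Otherwise $\ell(\sigma)>1$, and a thin outer edge has endpoints of different heights. An element inverting this edge would centralize $\sigma$ and preserve heights, so there is none. Hence $\Gamma=\Lambda$ and $m(\Gamma)\ge1/2$. If $e=1$, this contradicts row 3. If $e\ge2$, Proposition 4.4 contradicts row 2 or one of rows 8, 9 and 15.

For $e\ge2$, Proposition 6.1 now contradicts one of rows 8–14 and 16.

*Step 3: the case $e=1$.* By Step 2, $\Lambda$ contains a four-group $V$. Its levels are at least $1$, so it is full and fixes a single edge $[x,y]$. Since the class $2$ is odd, $V$ is a Sylow subgroup of both $\Gamma_x$ and $\Gamma_y$.

Suppose $\gamma x=y$ with $\gamma\in\Gamma$. By Sylow's theorem we may assume that $\gamma$ normalizes $V$. As $\gamma$ exchanges the colors, $N_\Gamma(V)$ is not contained in $A_4$, and so $2\in\Delta$. Hence if $|\Gamma_x|,|\Gamma_y|\le M$, formula (1.1) gives
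$$m(\Gamma)\ge\frac{q+1}{2M},\qquad\text{and}\qquad m(\Gamma)\ge\frac{q+1}M\ \text{ unless }2\in\Delta.$$

If one direction of $T$ at $c_V$ is non-axial, then $V<A_4\le\Lambda$ by Lemma 4.1. All three levels are then $1$, so both directions are non-axial. Thus $q\in\{4,16\}$ and we may take $M=60$, contrary to row 6 or 7.

Otherwise $x$ and $y$ lie on the axes of involutions $\sigma,\tau\in V$, whose classes are $1$ or $\delta$. Since these differ from $-1$, we have $\Gamma_x\cong D_{2k}$ with $k$ odd. Its elements of odd order are rotations about $A_\sigma$, the only axis of $V$ through $x$. So $k\mid q+1$ if $u(\sigma)=\delta$, and $k\mid q-1$ if $u(\sigma)=1$. The same holds at $y$.

If the class $\delta$ occurs, then $-\delta\in\Delta$ and we take $M=4(q+1)$, contrary to row 4. If not, then $-1\in\Delta$ and we take $M=4(q-1)$, contrary to row 5. ∎

Corollary 1.2 follows by taking $\Delta=K^\times/K^{\times2}$.

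**Proof of Theorem B.** All listed values occur, by Example 5.8. A lattice of $\mathrm{SL}_2(K)$ not containing $-1$ maps isomorphically to a lattice without involutions. By the start of Section 4 the image has mass at least $1$, so the covolume is at least $1/(q+1)$. It therefore remains to find the masses $m(\Lambda)<1$ of lattices $\Lambda<\mathrm{PSL}_2(K)$. Here every involution has $u=-1$.

**Case (1): $e=1$.** Each involution fixes a single edge, so vertex groups act faithfully on their stars. Those containing a four-group are described by Lemma 4.1. Any other is $D_k$ with $k>1$ odd. Its involutions fix $k$ edges in all, and its other nontrivial elements fix $0$ or $2$. So $k=q\pm1$, with the edge groups of Lemma 5.2.

Each vertex of $\Lambda\backslash T$ thus has exactly one edge with group $C_2$ or $A_4$, and at most one other edge, whose group has odd order. The quotient is a path or a cycle in which the two kinds alternate, and at most one edge has group $C_2$.

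Suppose $q\neq4$. Dihedral and icosahedral vertices share no edge group, so they are not adjacent. With dihedral vertices the mass is $1/2$, or $\frac12+\frac1{q-1}$ when $q\geq8$. With icosahedral vertices, $q=16$ and the quotient is a cycle whose mass is a multiple of $17/60$.

Suppose $q=4$. Let there be $a$ edges with group $A_4$ and $b\le1$ with group $C_2$. There are $j\in\{a+b-1,\,a+b\}$ edges with group $C_3$. The values of $a/12+b/2+j/3$ below $1$ are the five listed.

**Case (2): $e\ge2$ and some involution is unsaturated.** Since $\ell(-1)\ge2$, Proposition 4.4(b) holds. Edge groups are then $2$-subgroups of $\mathrm{PSL}_2(K)$. They have order at most $8$ if $K=\mathbb Q_2(z_8)$, and at most $4$ otherwise. So $m(\Lambda)=3/4$, or else $K=\mathbb Q_2(z_8)$ and $m(\Lambda)=7/8$.

**Case (3): $e\ge2$ and all involutions are saturated.** Since $\det\Lambda$ is trivial, Proposition 6.1(c) holds. Let $t$ be the value in the row of $K$. The centralizer $D_n$ of an involution contains a four-group for each of its $s$ seats. So $2s\le n\le n_0/2=2s$, and $n=2s$.

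Suppose $q=2$. The three edges at a seat are axial, hence low. So every edge adjacent to a low edge is low for some involution, and therefore all edges are. By (i), $m(\Lambda)=kt$, where $k$ is the number of conjugacy classes of involutions.

If $K\ne\mathbb Q_2(z_{12})$, then $4\mid n$, so every four-group has normalizer $S_4$ in $\Lambda$. Its involutions are conjugate, and $k=1$ because $T$ is connected. If $K=\mathbb Q_2(z_{12})$, the group $D_6$ at each vertex $o_\sigma$ is transitive on its star. So every edge is equivalent to one at a fixed center $c_V$. The group $N_\Lambda(V)$ is $V$ or $A_4$, giving $k=3$ or $k=1$.

Suppose $q=4$. For an involution $\sigma$, call the image in $\Lambda\backslash T$ of its low edges and of the non-axial edges at its seats a *block*. The three axial edges at a seat are equivalent under $A_4$. By (i) and (iii), a block has mass $t$ and contains two $A_4$-edges. Other edges can meet it only at the two far ends of these. By Lemma 4.1, each end is a leaf with group $A_5$, or has group $A_4$ and one further edge, with group $C_3$.

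Let $w$ be the other endpoint of such a $C_3$-edge. Then $\Lambda_w$ acts faithfully on its star, so $w$ has height $e$ for every involution in $\Lambda_w$. By saturation $\Lambda_w$ contains a four-group, and $w$ lies in a non-axial direction from its center. So $w$ is again the end of a block.

Hence the quotient is a path or a cycle of $k$ blocks, of mass $kt+(k-1)/3$ or $kt+k/3$. For $t=7/24$ the values below $1$ are $7/24$, $5/8$ and $11/12$. For $t=5/12$ the two ends of a block have the same color, so a cycle with $k=1$ is impossible. Only $5/12$ remains. ∎

## Appendix A. Odd Residue Characteristic

**Theorem A.1.** *Let $K/\mathbb Q_p$ be finite with $p$ odd, and define the mass by (1.1). The minimal mass of a lattice in $\mathrm{PGL}_2(K)$ is*
$$\begin{cases}
1/20,&K=\mathbb Q_5(z_5),\\
1/12,&K=\mathbb Q_3\text{ or }\mathbb Q_3(\xi_4),\\
1/10,&K=\mathbb Q_5(z_{15}),\text{ or }q=11,\\
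1/8,&\text{all other }K\text{ with }q=5,\\
1/6,&K=\mathbb Q_3(z_{12})\text{ or }\mathbb Q_3(z_{15}),\text{ or }q\in\{7,19\},\\
3/16,&K=\mathbb Q_3(\xi_{12}),\\
7/36,&K=\mathbb Q_3(z_9),\\
13/60,&K=\mathbb Q_5(\xi_3,z_5),\\
1/4,&\text{otherwise.}\end{cases}$$

*Proof.* Put $r=v(p)/(p-1)$. As in Lemma 3.1, an element of order $p^k$ fixes the tube of radius $r/p^{k-1}$ about its axis, and any other nontrivial element of finite order fixes only its axis. Since $v(2)=0$, an axis meets $T$ in a midpoint, a vertex or a line, according as its ends generate a ramified quadratic, an unramified quadratic or the trivial extension. The rotations about it then number $2$, $q+1$ or $q-1$ times a power of $p$.

In $\mathrm{PGL}_2(\overline{\mathbb F}_q)$ an element of order $p$ fixes one point of the projective line, and any other nontrivial element fixes two. So for a polyhedral subgroup, the orbits with stabilizer of order at least $3$ have the following sizes.

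| | $A_4$ | $S_4$ | $A_5$ |
|---|---|---|---|
| order prime to $p$ | $4,4$ | $6,8$ | $12,20$ |
| $p=3$ | $4$ | $4,6$ | $10,12$ |
| $p=5$ | as in the first line | as in the first line | $6,20$ |

*Lower bounds.* Suppose $m(\Gamma)<1/4$. Every edge has pointwise stabilizer of order at least $3$, and every vertex has $|\Gamma_x|>2(q+1)$.

If the open tubes of two subgroups of order $p$ in $\Gamma$ met, the two would generate a finite group fixing an open set. That group would be a $p$-group, hence cyclic. So the open tubes of distinct such subgroups are disjoint. It follows that some $\Gamma_x$ acts faithfully on its star: take a boundary vertex of a tube, or any vertex if there is no tube.

This $\Gamma_x$ is not cyclic or dihedral, since it would then have an edge stabilizer of order at most $2$. By the table, $(\Gamma_x,q)$ is one of
$$(A_4;\ 3),\qquad(S_4;\ 3,5,7,9),\qquad(A_5;\ 5,9,11,19,25).$$
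The bound $m(\Gamma)\ge(q+1)/(2|\Gamma_x|)$ suffices when $p\nmid|\Gamma_x|$. Otherwise $\Gamma$ has a subgroup $P$ of order $p\in\{3,5\}$. Then $z_p\in K$ and $2r\in\mathbb Z$. Heights now refer to $P$. An element of $\Gamma$ carrying an edge of its tube to another such edge normalizes $P$.

If $r=1/2$, then $K$ is $\mathbb Q_3$, $\mathbb Q_3(\xi_4)$, $\mathbb Q_5(z_5)$ or $\mathbb Q_5(\xi_3,z_5)$, and the same bound suffices.

If $r=1$, an edge of the tube reaching height $1$ contributes at least $1/(2p)$. For $q=25$, a $C_3$-edge at $x$ adds at least $1/6$, which is too much. So $q\in\{3,5,9\}$. If the axis meets $T$ in a vertex, then $K=\mathbb Q_p(z_{p(q+1)})$, as in Lemma 2.1. This is $\mathbb Q_3(z_{12})$, $\mathbb Q_5(z_{15})$ or $\mathbb Q_3(z_{15})$, and $1/(2p)$ is the claimed bound. If the axis lies in $T$, then $K=\mathbb Q_p(\xi_{p(q-1)})$, and an edge of the axis adds at least $1/(2p(q-1))$. The totals are $1/4$, $1/8$ and $3/16$ for $q=3,5,9$.

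If $r\ge3/2$, let $w$ be a vertex of height $r-1$. The rotations in $\Gamma_w$ form a group of order $p^k$ with $r-1\le r/p^{k-1}$. The $q$ edges from $w$ to height $r$ contribute at least $q/(2p^k)$. So $k\ge2$, which forces $p=3$, $r=3/2$, $k=2$ and then $q=3$. Hence $K=\mathbb Q_3(z_9)$. The central edge of the tube adds at least $1/36$, for a total of $7/36$.

*Constructions.* Lemma 5.1 and the closing operation hold for all $p$. Multiplication by $\xi_{q^2-1}$ and Galois conjugation on the unramified quadratic extension generate $D_{q+1}$. This group is transitive on a star with stabilizer $C_2$. Closing one edge gives mass $1/4$.

Since $(-1,-1)=1$, the group $\mathrm{PGL}_2(K)$ contains $S_4$, and it contains $A_5$ if $z_5\in K$. Each fixes a vertex and acts faithfully on its star. For the pairs listed above, the orbits on the star are among those in the table, because all other orbits have more than $q+1$ points. For $S_4$ with $q=5,7$ and $A_5$ with $q=11,19$, closing the single edge orbit gives masses $1/8$, $1/6$, $1/10$ and $1/6$.

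For the remaining fields let $H=S_4$ if $q=3$ and $H=A_5$ otherwise. One edge stabilizer is $D_p$. Follow the path toward the axis of $C_p$ as in Example 5.6, and close the remaining cyclic edge if there is one. This gives:

- $H*_{D_p}[D_{2p}]$, of mass $1/(4p)$, when $r=1/2$, with a closed $C_3$-edge of mass $1/6$ added if $q=25$;
- $H*_{D_p}D_{p(q+1)}$, of mass $1/(2p)$, for $\mathbb Q_3(z_{12})$, $\mathbb Q_3(z_{15})$ and $\mathbb Q_5(z_{15})$;
- $A_5*_{D_3}D_{24}*_{C_{24}}[D_{24}]$, of mass $3/16$, for $\mathbb Q_3(\xi_{12})$;
- $S_4*_{D_3}D_9*_{D_9}[D_{18}]$, of mass $7/36$, for $\mathbb Q_3(z_9)$. ∎

## References

[AB] L. Arenas-Carmona and C. Bravo, *On the missing branches of the Bruhat–Tits tree*, arXiv:1712.01463.

[AK] D. Allcock and F. Kato, *The densest lattices in $\mathrm{PGL}_3(\mathbb Q_2)$*, arXiv:1105.1860.

[AS] L. Arenas-Carmona and I. Saavedra, *On some branches of the Bruhat–Tits tree*, arXiv:1407.7177.

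[CLS] M. Conder, H. P. H. Leung and J. Schillewaert, *Basic non-archimedean Jørgensen theory*, arXiv:2306.04969.

[Du] Y. Du, *Quaternion fixed balls and lattices of minimal covolume in $\mathrm{SL}_2$ over dyadic local fields*, arXiv:2611.28453.

[GM] F. W. Gehring and G. J. Martin, *Minimal co-volume hyperbolic lattices, I*, Ann. of Math. 170 (2009).

[He] F. Herrlich, *Endlich erzeugbare $p$-adische diskontinuierliche Gruppen*, Arch. Math. 35 (1980), 505–515.

[Ka] F. Kato, *$p$-adic Schwarzian triangle groups of Mumford type*, arXiv:math/9908174.

[Lu] A. Lubotzky, *Lattices of minimal covolume in $\mathrm{SL}_2$: a non-Archimedean analogue of Siegel's theorem $\mu\ge\pi/21$*, J. Amer. Math. Soc. 3 (1990), 961–975.

[LW] A. Lubotzky and Th. Weigel, *Lattices of minimal covolume in $\mathrm{SL}_2$ over local fields*, Proc. London Math. Soc. 78 (1999).

[OM] O. T. O'Meara, *Introduction to Quadratic Forms*, Springer, 1963.

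[Se] J.-P. Serre, *Trees*, Springer, 1980.

[Si] C. L. Siegel, *Some remarks on discontinuous groups*, Ann. of Math. 46 (1945).
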